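# Higher Fano Varieties without Rational Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth complete intersection satisfies the Tsen–Lang inequality in $r$ variables exactly when its first $r$ Chern characters are positive. This has led to the question whether such positivity, together with the vanishing of a Brauer obstruction, forces a rational point over function fields in $r$ variables. We show that the answer is negative in every positive characteristic and for every even $r\ge 2$. In particular, there are smooth $2$-Fano varieties of Picard number one over $k(x_1,x_2)$ that carry a zero-cycle of degree one and have no rational point.

The varieties are quotients of complete intersections by a vector field. Passing to the quotient increases the even Chern characters, and a lifting theorem shows that it creates no new points over a rational function field.

## 1. Concepts and results

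We fix an algebraically closed field $k$ of characteristic $p>0$ and write $K=k(x_1,\dots,x_r)$. Varieties are geometrically integral. Chern characters are taken in the Chow ring with rational coefficients.

By the theorem of Tsen, Lang and Nagata [La, Na], forms of degrees $d_1,\dots,d_s$ in $m$ variables over $K$ have a common non-trivial zero as soon as
$$m>d_1^r+\dots+d_s^r. \tag{1}$$

This inequality has an intrinsic meaning. A smooth projective variety $W$ over $K$ is called *$r$-Fano* if $-K_W$ is ample and $\operatorname{ch}_j(T_W)\cdot Z>0$ for all $1\le j\le r$ and all $j$-dimensional subvarieties $Z$ of $W_{\overline K}$.

**Example 1.** Let $W\subset\mathbb P^{m-1}$ be a smooth complete intersection of degrees $d_1,\dots,d_s$ and of dimension at least $r$, with hyperplane class $h$. Then
$$j!\,\operatorname{ch}_j(T_W)=(m-d_1^j-\dots-d_s^j)\,h^j \qquad (j\geq 1).$$
So $W$ is $r$-Fano if and only if (1) holds.

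For $r\ge2$, Severi–Brauer varieties show that an $r$-Fano variety need not have a $K$-point. What goes wrong there is measured by the *Brauer obstruction* or, more generally, by the *elementary obstruction*. Both vanish if $W$ carries a zero-cycle of degree one [CS, §2.2]. One is thus led to the following problem.

**Question.** *Does every $r$-Fano variety over $K$ with vanishing elementary obstruction have a $K$-point?*

For $r=1$ and characteristic zero the answer is yes, by the rational connectedness of Fano varieties [Ca, KMM] and the theorem of Graber, Harris and Starr [GHS]. De Jong and Starr extended the latter to separably rationally connected varieties in all characteristics [dJS1].

For $r=2$, de Jong, He and Starr obtained rational points from hypotheses on spaces of rational curves [dJHS]. Positivity of $\operatorname{ch}_2$ was introduced by de Jong and Starr [dJS2] as a numerical counterpart of such hypotheses. The conditions for general $r$, and the problem of extending the Tsen–Lang theorem by means of them, are discussed in [AC, A+]. These papers on higher Fano varieties work in characteristic zero, whereas the Tsen–Lang theorem holds in every characteristic. We answer the question in positive characteristic for all even $r$.

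**Theorem 1.1 (Higher Fano varieties without points).** *Let $r\ge2$ be even and let $N$ be a positive integer. There exists a smooth projective variety $W$ over $K=k(x_1,\dots,x_r)$, of dimension greater than $r$, with an ample line bundle $H$ such that:*

(a) *$H$ generates $\operatorname{Pic}(W_{\overline K})$ modulo torsion;*

(b) *for $1\le j\le r$ one has $j!\operatorname{ch}_j(T_W)=a_jH^j$ with integers $a_j\ge N$, so that $W$ is $r$-Fano;*

(c) *$W$ carries a zero-cycle of degree one;*

(d) *$W(K)=\emptyset$.*

**Remarks 1.2.** (a) Since $N$ is arbitrary, the answer remains negative if positivity is replaced by any fixed lower bound on the $a_j$.

(b) We obtain nothing in characteristic zero, nor for odd $r$ (see Remark 7.1). In particular, we do not decide whether smooth Fano varieties over $k(x_1)$ always have rational points.

(c) The proof uses a non-zero map from an ample line bundle to a cotangent bundle. Such a map cannot exist on a separably uniruled variety [Ko]. Our method therefore does not address the question under the additional hypothesis of separable rational connectedness.

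The varieties $W$ lie in a quotient of projective space. For an integer $e\ge1$ put $D=pe-1$ and consider the derivation
$$\xi=\sum_{i=1}^m z_i^{pe}\,\frac{\partial}{\partial z_i}$$
of $k[z_1,\dots,z_m]$. It raises degrees by $D$. It defines a foliation on $P=\mathbb P^{m-1}_k$ with a finite singular set $\Sigma$. Let $\pi:P\to Q$ be the quotient, a purely inseparable morphism of degree $p$, and put $Q^\circ=Q\setminus\pi(\Sigma)$. Although $K$ is imperfect, the following holds.

**Theorem 1.3 (Lifting of points).** *Let $Z$ be a closed subscheme of $Q$, defined over $k$ and contained in $Q^\circ$. Then every $K$-point of $Z$ is the image of a $K$-point of $P$.*

*Outline of the proof of Theorem 1.1.* We take for $W$ the intersection of two hypersurfaces in $Q_K$, given by $\xi$-invariant forms of degrees $d_0$ and $d$. The first form has coefficients in $k$ and does not vanish on $\Sigma$. It makes the lifting theorem applicable. The second has coefficients in $K$ and has no non-trivial zero over $K$, which is possible with $m$ close to $d^r$. Hence $W(K)=\emptyset$.

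The two forms violate (1) by about $d_0^r$. On the other hand, the quotient adds $(p^r-1)D^r$ to the coefficient $a_r$ when $r$ is even. So we need a smooth invariant hypersurface whose degree $d_0$ is small enough for this gain to prevail. We produce one with $d_0=(p-1)D+2p-1$. This suffices for large $D$, because $p^r-1>(p-1)^r$.

*Earlier constructions.* Quotients by vector fields and their tangent sequence go back to Rudakov–Shafarevich [RS] and Ekedahl [Ek]. For $e=1$, the field $\xi$ is the one used by Hirokado [Hi] on $\mathbb P^3$. Schröer [Sch] and Maddock [Ma] used infinitesimal group actions and foliations to build irregular (weak) del Pezzo surfaces over imperfect fields. The use of positive subsheaves of differential forms to restrict rational curves is due to Kollár [Ko]. Waldron and Witaszek [WW] recently found a smooth Fano fourfold in characteristic $2$ with $H^1(\mathcal O)\neq0$, which is therefore not separably rationally connected. The anisotropic forms of section 6 are a variant of Lang's normic forms [La].

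*Plan of the text.* Section 2 describes $Q$ in charts, and section 3 computes its Chern characters. The lifting theorem is proved in section 4. Sections 5 and 6 supply the two kinds of forms, which are combined in section 7. Section 8 gives numerical instances. The notation is tabulated at the end.

## 2. The quotient

Let $m\ge3$. We have $\xi^2z_i=0$ for all $i$. Since $\xi^p$ is a derivation, it follows that
$$\xi^p=0.$$
A form or rational function killed by $\xi$ is called *invariant*. All $p$-th powers are invariant.

*Charts.* Let $\Sigma\subset P$ be the set of points at which the vectors $(z_i)$ and $(z_i^{pe})$ are proportional. At such a point all non-zero coordinates have the same $D$-th power, so $\Sigma$ is finite. Put $P^\circ=P\setminus\Sigma$. For $i\ne j$ set
$$t_{ij}=z_j/z_i,\qquad w_{ij}=t_{ij}^{pe}-t_{ij}.$$
Then
$$\xi t_{ij}=z_i^Dw_{ij},\qquad \xi w_{ij}=-z_i^Dw_{ij}. \tag{2}$$
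The affine open sets $U_{ij}=\{z_i\ne0,\ w_{ij}\ne0\}$ have union $P^\circ$.

Let $Q$ be the topological space $P$, equipped with the sheaf $\mathcal O_Q$ of invariant regular functions. We have $\mathcal O_P^p\subset\mathcal O_Q\subset\mathcal O_P$. Hence $Q$ is a projective variety, finite over $\mathbb P^{m-1}$ by means of $(z_1^p:\dots:z_m^p)$. The natural map $\pi:P\to Q$ is a finite homeomorphism.

All of this commutes with extension of the ground field, the derivation $\xi$ being extended linearly.

**Lemma 2.1.** *Let $A=\mathcal O_P(U_{ij})$, let $B\subset A$ be the ring of invariants, and put $w=w_{ij}$ and $c=w^p\in B$. Then*
$$A=\bigoplus_{a=0}^{p-1}Bw^a\cong B[X]/(X^p-c).$$
*In particular, $\pi$ is flat of degree $p$ over $Q^\circ$, and $Q^\circ$ is smooth.*

*Proof.* By (2), the derivation $\delta=-z_i^{-D}\xi$ of $A$ satisfies $\delta w_{il}=w_{il}$ for all $l\ne i$. The differentials $dw_{il}=-dt_{il}$ form a basis of $\Omega_{A/k}$. So the derivations $\delta^p$ and $\delta$ coincide.

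Therefore $A$ is the direct sum of the eigenspaces of $\delta$, with eigenvalues in $\mathbb F_p$. The unit $w$ has eigenvalue $1$, so the eigenspace for $a$ is $Bw^a$. Finally, $B$ is regular because the regular ring $A$ is faithfully flat over it. ∎

*The line bundle $H$.* Let $H$ be the sheaf on $Q^\circ$ of invariant sections of $\mathcal O_P(1)$. By (2), the section $z_iw_{ij}$ is invariant, and it has no zero on $U_{ij}$. Hence $H$ is invertible, $\pi^*H=\mathcal O(1)$, and the sections of $H^n$ are the invariant sections of $\mathcal O(n)$.

The forms $z_i^p$ generate $H^p$ and define a finite morphism on $Q$. So $H$ is ample on every closed subscheme of $Q$ contained in $Q^\circ$.

**Proposition 2.2.** *There is a nowhere vanishing section $\theta$ of $\Omega_{Q^\circ}\otimes H^{-pD}$ such that*
$$d(f^p)=(\xi f)^p\cdot\theta\quad\text{in }\Omega_{Q^\circ} \tag{3}$$
*for every local section $f$ of $\mathcal O_{P^\circ}$. On $P^\circ$ there is an exact sequence*
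$$0\longrightarrow\mathcal O(pD)\xrightarrow{\ \theta\ }\pi^*\Omega_{Q^\circ}\longrightarrow\Omega_{P^\circ}\xrightarrow{\ \xi\ }\mathcal O(D)\longrightarrow0. \tag{4}$$

*Proof.* We work on $U_{ij}$ with the notation of Lemma 2.1. By (2), $(\xi w)^p$ generates $H^{pD}$, and we set $\theta=dc/(\xi w)^p$. For $f=\sum b_aw^a$ with invariant $b_a$ we have $f^p=\sum b_a^pc^a$. Hence
$$d(f^p)=\sum a\,b_a^p\,c^{a-1}\,dc=\Big(\sum a\,b_aw^{a-1}\Big)^p dc=\Big(\frac{\xi f}{\xi w}\Big)^pdc.$$
This is (3). Applying it to $f=w_{i'j'}$ shows that the local definitions of $\theta$ agree on overlaps.

The presentation $A=B[X]/(X^p-c)$ gives
$$\Omega_A=\big((A\otimes_B\Omega_B)/A\,dc\big)\oplus A\,dw.$$
Both $\Omega_A$ and $A\otimes_B\Omega_B$ are locally free of rank $m-1$, so $dc$ vanishes nowhere. Contraction with $\xi$ kills the first summand and sends $dw$ to a generator of $\mathcal O(D)$. This proves (4). ∎

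## 3. Chern characters

The two outer terms of (4) account for the whole difference between $P$ and $Q$.

**Proposition 3.1.** *Let $W\subset Q^\circ_K$ be smooth of codimension $s$ and the zero scheme of invariant forms of degrees $d_1,\dots,d_s$ with coefficients in $K$. Then, for $j\ge1$,*
$$j!\,\operatorname{ch}_j(T_W)=\Big(m-\sum_{i=1}^sd_i^j+(-1)^j(p^j-1)D^j\Big)H^j.$$

*Proof.* The dual of (4) and the Euler sequence give
$$[\pi^*T_{Q^\circ}]=m[\mathcal O(1)]-[\mathcal O]-[\mathcal O(-D)]+[\mathcal O(-pD)]$$
in the Grothendieck group of $P^\circ$. As $\pi$ is finite and flat of degree $p$ over $Q^\circ$, we have $\pi_*\pi^*=p$. So $\pi^*$ is injective on Chow groups with rational coefficients, and
$$j!\,\operatorname{ch}_j(T_{Q^\circ})=\big(m-(-D)^j+(-pD)^j\big)H^j.$$
Now restrict to $W$, whose normal bundle is $\bigoplus_i H^{d_i}$. ∎

## 4. Lifting theorem

By Lemma 2.1, lifting a point along $\pi$ amounts to extracting a $p$-th root of $c$. The form $\theta$ turns this local condition into a global one.

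*Proof of Theorem 1.3.* A $K$-point of $Z$ is a rational map $\mathbb P^r_k\dashrightarrow Z$. Since $Z$ is proper over $k$, this map is a morphism $g:U\to Z\subset Q^\circ$ on an open set $U$ whose complement has codimension at least two.

Write $g^*H=\mathcal O_{\mathbb P^r}(b)|_U$. Since $H^p$ is globally generated, $b\ge0$. The pull-back of $\theta$ as a twisted differential form lies in
$$H^0\big(U,\Omega_U(-pDb)\big)=H^0\big(\mathbb P^r,\Omega_{\mathbb P^r}(-pDb)\big)=0.$$

The given point lies in some chart $\operatorname{Spec}B=\pi(U_{ij})$. It corresponds to a $k$-homomorphism $\gamma:B\to K$. On this chart $\theta$ is a unit multiple of $dc$, so $d\gamma(c)=0$ in $\Omega_{K/k}$. As $k$ is perfect, the kernel of $d:K\to\Omega_{K/k}$ is $K^p$. Thus $\gamma(c)$ is a $p$-th power in $K$, and $\gamma$ extends to $A=B[X]/(X^p-c)$. ∎

**Remark 4.1.** It matters that $Z$ is defined over $k$. For a subscheme of $Q_K^\circ$ defined only over $K$, the map $g$ could send a divisor of $\mathbb P^r$ to $\pi(\Sigma)$, where $\theta$ is not defined. This is why $W$ will be cut out by two equations.

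## 5. Invariant forms

Let $\Lambda_n$ be the $k$-vector space of invariant forms of degree $n$. We regard its elements as sections of $H^n$. To avoid $\Sigma$ we use degrees divisible by $p$. Set
$$d_0=(p-1)D+2p-1=p\big((p-1)e+1\big).$$

**Proposition 5.1 (Separation of first order jets).** *Let $k'\supset k$ be algebraically closed, and let $q_1,\dots,q_s$ be distinct closed points of $Q^\circ_{k'}$. If $p\mid n$ and $n\ge d_0+2p(s-1)$, then the map*
$$\Lambda_n\otimes_kk'\longrightarrow\bigoplus_{i=1}^sH^n\otimes\mathcal O_{Q_{k'},q_i}/\mathfrak m_{q_i}^2$$
*is surjective.*

*Proof.* We may assume $k'=k$.

*One point.* Let $s=1$ and $n=d_0$. Represent the point $q=q_1$ by a vector $\tilde q\in k^m$. As $q\notin\pi(\Sigma)$, the vectors $\tilde q$ and $(\tilde q_i^{\,pe})$ are linearly independent. So there is a basis $y_0,\dots,y_{m-1}$ of the linear forms such that, with $\eta_l=\xi y_l$,
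$$y_0(\tilde q)=1,\quad y_l(\tilde q)=0\ \ (l\ne0),\qquad \eta_1(\tilde q)=1,\quad\eta_l(\tilde q)=0\ \ (l\ne1).$$
We have $\xi=\sum\eta_l\,\partial/\partial y_l$, and every $\eta_l$ is a $p$-th power. For $2\le l\le m-1$ put
$$\Psi_l=\xi^{p-1}\big(y_0^{p-1}y_1^{p-1}y_l\big).$$
This form has degree $d_0$, and it is invariant because $\xi^p=0$.

The $\eta_l$ are killed by all partial derivatives. Hence $\xi^{p-1}$ is the sum of $\eta_1^{p-1}(\partial/\partial y_1)^{p-1}$ and of terms having a factor $\eta_j$ with $j\ne1$. Such a factor is a $p$-th power vanishing at $\tilde q$, so it vanishes to order at least two on $P$. Using $(p-1)!=-1$, we get
$$\Psi_l\equiv-\eta_1^{p-1}y_0^{p-1}y_l$$
modulo the square of the maximal ideal of $P$ at $\pi^{-1}(q)$. Thus $\Psi_2,\dots,\Psi_{m-1}$ vanish at $q$, and their differentials have linearly independent images in the cotangent space of $P$.

The invariant form $y_1^py_0^{d_0-p}$ also vanishes at $q$. In the trivialization by $y_0^{d_0}$, its differential on $Q$ is
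$$d\big((y_1/y_0)^p\big)=\big(\xi(y_1/y_0)\big)^p\,\theta,$$
by (3). This is non-zero at $q$, and it maps to zero in the cotangent space of $P$.

We have found $m-1$ invariant forms vanishing at $q$ whose differentials are a basis of the cotangent space of $Q$. Together with $y_0^{d_0}$ they span the first order jets at $q$.

*Several points.* Fix $i$. Choose a linear form $\mu$ not vanishing at $q_i$. For each $j\ne i$, choose a linear form $\lambda_j$ vanishing at $q_j$ but not at $q_i$. The form
$$M_i=\mu^{\,n-d_0-2p(s-1)}\prod_{j\ne i}(\lambda_j^p)^2$$
is invariant. As a section on $Q^\circ$, it is a unit at $q_i$ and lies in $\mathfrak m_{q_j}^2$ for $j\ne i$. So $M_i\Lambda_{d_0}\subset\Lambda_n$ maps onto the $i$-th summand and to zero in the others. ∎

**Corollary 5.2.** *A general $\Phi_1\in\Lambda_{d_0}$ has no zero on $\Sigma$. Its zero scheme $W_0\subset Q^\circ$ is smooth and projective, of dimension $m-2$.*

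*Proof.* The forms $z_i^{d_0}\in\Lambda_{d_0}$ have no common zero, and $\Sigma$ is finite. This gives the first assertion and shows that $W_0$ is closed in $Q$.

By Proposition 5.1, vanishing to order two at a given point of $Q^\circ$ imposes $m$ independent conditions on $\Phi_1$. Since $\dim Q^\circ=m-1$, a general $\Phi_1$ vanishes to order two nowhere. ∎

## 6. Anisotropic forms

A form is *anisotropic* over a field if it has no non-trivial zero there. We need such a form which is invariant, stays anisotropic under small perturbations, and has a zero of degree prime to $p$.

**Lemma 6.1.** *Let $L$ be a field and $R=L[x]_{(x)}$. Let $M_0,\dots,M_{d-1}$ be anisotropic forms of degree $d$ over $L$, in disjoint sets of variables $y^{(0)},\dots,y^{(d-1)}$. Let $\Psi$ be any form of degree $d$ in all these variables, with coefficients in $R$. Then*
$$\sum_{i=0}^{d-1}x^iM_i(y^{(i)})+x^d\,\Psi$$
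*is anisotropic over $L(x)$.*

*Proof.* Scale a non-zero vector $y$ so that its entries lie in $R$ and one of them is a unit. Let $\nu_i$ be the least $x$-adic order of an entry of $y^{(i)}$.

Since $M_i$ is anisotropic over the residue field $L$, the term $x^iM_i(y^{(i)})$ has order $i+d\nu_i$. The finite ones among these orders are pairwise distinct, and one of them is less than $d$. So the sum over $i$ has order less than $d$, while $x^d\Psi(y)$ has order at least $d$. ∎

Let now $r\ge2$, and let $d$ be a multiple of $p$ with $d>p(p+1)$. Put $d'=d-p(p+1)$, so that $d'\geq 2$. The forms
$$G(u,v)=\big(u^{p+1}-x_1v^{p+1}\big)^p\,\big(u^{d'}-x_1v^{d'}\big),\qquad E(y_0,\dots,y_{d-1})=\sum_{i=0}^{d-1}x_1^i\,y_i^d$$
have degree $d$ and are anisotropic over $k(x_1)$. For $E$ this is Lemma 6.1. For $G$ it holds because $x_1$ is not an $n$-th power in $k(x_1)$ for any $n\ge2$.

Let $\alpha=(\alpha_2,\dots,\alpha_r)$ run through the non-zero elements of $\{0,\dots,d-1\}^{r-1}$. For each $\alpha$ take a new set $y^{(\alpha)}$ of $d$ variables, and define
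$$\Phi_0=G(u,v)+\sum_{\alpha\ne0}x_2^{\alpha_2}\cdots x_r^{\alpha_r}\,E\big(y^{(\alpha)}\big). \tag{5}$$
This is a form of degree $d$ in $d^r-d+2$ variables. It is a polynomial in the $p$-th powers of these variables.

**Corollary 6.2.** *Let $R=k(x_1,\dots,x_{r-1})[x_r]_{(x_r)}$. For every form $\Psi$ of degree $d$ in the same variables with coefficients in $R$, the form $\Phi_0+x_r^d\Psi$ is anisotropic over $K$.*

*Proof.* Apply Lemma 6.1 successively with $x=x_2,\dots,x_r$, using a non-zero perturbation only in the last step. ∎

## 7. Construction of the varieties

We can now prove Theorem 1.1.

*Choice of the numbers.* Let $e\ge2p+3$ be prime to $p+1$, and put
$$D=pe-1,\qquad d_0=p\big((p-1)e+1\big),\qquad d=p^2e,\qquad m=d^r-d+2.$$
Then $d>p(p+1)$, the integers $d$ and $p+1$ are coprime, and
$$d-d_0=p(e-1)\ge2p(p+1). \tag{6}$$
For $1\le j\le r$ set
$$a_j=m-d_0^j-d^j+(-1)^j(p^j-1)D^j.$$
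Each $a_j$ is a polynomial in $e$. For $j<r$, its leading term is $p^{2r}e^r$. As $r$ is even,
$$a_r=(p^r-1)D^r-d_0^r-d+2,$$
and the coefficient of $e^r$ here is
$$p^r\big(p^r-1-(p-1)^r\big).$$
This is positive because $r\ge2$. We fix $e$ so large that $a_j\ge N$ for all $j\le r$ and $m-3>r$.

*The first equation.* Choose $\Phi_1\in\Lambda_{d_0}$ and $W_0$ as in Corollary 5.2. The hypersurface $\{\Phi_1=0\}\subset P$ contains a line $\ell$ defined over $k$. Indeed, the lines through a given point of it that lie on it are cut out by $d_0$ equations in $\mathbb P^{m-2}$, and $d_0\le m-2$.

Choose a basis of the linear forms over $k$ and label it by the variables $u,v,y^{(\alpha)}$ of (5), in such a way that $\ell$ is defined by the vanishing of all $y^{(\alpha)}$. Being a polynomial in $p$-th powers of linear forms, $\Phi_0$ belongs to $\Lambda_d\otimes_kK$.

The restriction of $\Phi_0$ to $\ell_K$ is $G$. So $\Phi_0$ vanishes at the closed point
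$$T=\{u^{p+1}=x_1v^{p+1}\}\subset\ell_K.$$
This point is separable of degree $p+1$. Let $q_1,\dots,q_{p+1}\in W_0(\overline K)$ be the images of its geometric points. They are distinct, since $\pi$ is injective on geometric points.

*The second equation.* Let $V\subset\Lambda_d\otimes_kK$ be the $K$-subspace of forms vanishing at $T$. Then $V_{\overline K}$ consists of the invariant forms of degree $d$ vanishing at $q_1,\dots,q_{p+1}$. By (6), Proposition 5.1 applies in degree $d$ to any $p+2$ distinct points. This has two consequences.

- At a point $q\in W_0(\overline K)$ different from the $q_i$, vanishing to order two on $W_0$ imposes $m-1$ independent conditions on $V_{\overline K}$. This number exceeds $\dim W_0=m-2$.
- At each $q_i$, the forms vanishing to order two on $W_0$ make up a proper subspace of $V_{\overline K}$.

Hence the members of a dense open subset of $V_{\overline K}$ cut out a smooth divisor on $(W_0)_{\overline K}$.

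Let $R$ be as in Corollary 6.2, and choose a basis $\Psi_1,\dots,\Psi_n$ of $V$ with coefficients in $R$. As $R$ is infinite, the set
$$\Phi_0+x_r^d\,(R\Psi_1+\dots+R\Psi_n)$$
is Zariski dense in $V_{\overline K}$. So it contains a form $\Phi$ for which
$$W=\{\Phi_1=\Phi=0\}\subset Q_K^\circ$$
is smooth of dimension $m-3$. By Corollary 6.2, $\Phi$ is anisotropic over $K$.

The scheme $W$ is projective, being closed in $(W_0)_K$, and $H$ is ample on it. Its preimage $Y=\pi^{-1}(W)$ is the complete intersection $\{\Phi_1=\Phi=0\}$ in $P_K$. The map $Y\to W$ is finite and flat of degree $p$. As $Y$ is geometrically connected, so is $W$. Thus $W$ is a smooth projective variety.

*Proof of (a).* We have $\dim Y\ge3$. By the Grothendieck–Lefschetz theorem [Gr, Exp. XII, Cor. 3.7], the Picard group of a complete intersection of dimension at least three in projective space, smooth or not, is freely generated by $\mathcal O(1)$.

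The map $\pi^*:\operatorname{Pic}(W_{\overline K})\to\operatorname{Pic}(Y_{\overline K})\cong\mathbb Z$ sends $H$ to a generator. Its kernel is killed by $p$, because the norm of $\pi^*M$ is $M^p$ for every line bundle $M$. So $H$ generates $\operatorname{Pic}(W_{\overline K})$ modulo torsion.

*Proof of (b).* This is Proposition 3.1, together with the choice of $e$.

*Proof of (c).* The scheme $Y$ contains the point $T$ of degree $p+1$. The form $\Phi$ is anisotropic, so it does not vanish identically on $\ell_K$. It therefore cuts out on $\ell_K$ a zero-cycle of degree $d$, which lies on $Y$. As $d$ and $p+1$ are coprime, $Y$ carries a zero-cycle of degree one. Its push-forward to $W$ has degree one.

*Proof of (d).* A $K$-point of $W$ is a $K$-point of $W_0$. The scheme $W_0$ is defined over $k$, closed in $Q$, and contained in $Q^\circ$. By Theorem 1.3 the point lifts to a $K$-point of $P$, which lies on $Y=\pi^{-1}(W)$. This is a non-trivial zero of the anisotropic form $\Phi$, a contradiction. ∎

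**Remark 7.1.** The restriction to even $r$ is inherent in the construction. Let $r$ be odd, and let $W$ be as in Proposition 3.1, defined by forms with no common zero on $\Sigma$. Positivity of the coefficient of $H^r$ then gives
$$m>\sum d_i^r+(p^r-1)D^r.$$
So (1) holds, and $\pi^{-1}(W)$ has a $K$-point. Hence so does $W$.

## 8. Examples

**Example 2.** Take $p=2$, $r=2$ and $e=7$. Then $D=13$, $d_0=16$, $d=28$ and $m=758$. The complete intersection $Y$ violates the Tsen–Lang inequality, since
$$758-16^2-28^2=-282.$$
The quotient contributes $3\cdot13^2=507$. So $W$ has dimension $755$, and
$$c_1(T_W)=701\,H,\qquad \operatorname{ch}_2(T_W)=\tfrac{225}{2}\,H^2.$$
It carries a zero-cycle of degree one and has no point over $k(x_1,x_2)$.

**Example 3.** The dimension can be lowered if assertion (c) of Theorem 1.1 is not required. Take $p=2$, $r=2$ and $e=3$, so that $D=5$ and $d_0=8$. Put $d=8$ and $m=54$.

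Let $\Phi_0$ consist of any $54$ of the $64$ terms of
$$\sum_{0\le a,b<8}x_1^a\,x_2^b\,z_{ab}^8.$$
By Lemma 6.1, $\Phi_0+x_2^8\Psi$ is anisotropic for every form $\Psi$ of degree $8$ with coefficients in $k(x_1)[x_2]_{(x_2)}$. Omit $\ell$ and $T$ from the construction and take $V=\Lambda_8\otimes_kK$. Then only the one-point case of Proposition 5.1 is needed.

The proofs of (a), (b) and (d) give a smooth variety of dimension $51$ without rational points over $k(x_1,x_2)$. Its geometric Picard group modulo torsion is generated by the line bundle $H$, which is defined over the ground field, and
$$c_1(T_W)=33\,H,\qquad\operatorname{ch}_2(T_W)=\tfrac12\,H^2.$$

## Table of symbols

| Symbol | Meaning |
|---|---|
| $K=k(x_1,\dots,x_r)$ | the rational function field over $k$ |
| $\xi=\sum z_i^{pe}\partial/\partial z_i$ | the derivation, of degree $D=pe-1$ |
| $\Sigma$ | its finite singular set in $P=\mathbb P^{m-1}$ |
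| $\pi:P\to Q$ | the quotient by $\xi$ |
| $P^\circ$, $Q^\circ$ | the complements of $\Sigma$ and $\pi(\Sigma)$ |
| $H$ | the line bundle on $Q^\circ$ of invariant sections of $\mathcal O(1)$ |
| $\theta$ | the section of $\Omega_{Q^\circ}\otimes H^{-pD}$ from Proposition 2.2 |
| $\Lambda_n$ | the invariant forms of degree $n$ |
| $\Phi_1$, $W_0$ | the equation of degree $d_0$ over $k$, and its zero scheme in $Q^\circ$ |
| $\Phi_0$, $\Phi$ | the anisotropic form (5) of degree $d$, and its perturbation |
| $\ell$, $T$ | a line on $\{\Phi_1=0\}$, and a point of degree $p+1$ on $\ell_K$ |
| $Y$, $W$ | the zero schemes of $\Phi_1$ and $\Phi$ in $P_K$ and in $Q^\circ_K$ |
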